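# A short proof of the Rembart–Winkel recursive construction of continuum random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rembart and Winkel proved that recursively grafting rescaled copies of a random string of beads produces a compact random tree, whose law is the unique attractive fixed point of the grafting operation. We derive their theorem, with and without mass measure, from one observation: in $\ell^1$, the tree lies in a simplex whose vertices tend to zero. This is checked by computing one expectation. The proof needs no fixed-point theorem, no completeness of a space of trees or laws, no general gluing theorem and no tightness argument. A different choice of simplex gives the construction in the critical case.

## 1. The theorem

A *tree* is a rooted compact $\mathbb R$-tree. We write $\operatorname{ht}\tau$ for the height of $\tau$, and $c\tau$ for $\tau$ with distances multiplied by $c$. A countable family of nonnegative numbers is *null* if, for each $\varepsilon>0$, only finitely many members exceed $\varepsilon$.

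A *string* is a triple $\xi=(L,(X_i)_{i\ge1},(P_i)_{i\ge1})$ with $0\le X_i\le L$ and $P_i\ge0$. It is *weighted* if it also carries a measure $\Lambda$ on $[0,L]$ with $\Lambda([0,L])+\sum_iP_i=1$. A weighted string is a *string of beads* if $\Lambda=0$, all $P_i<1$, and $L=\sup\{X_i:P_i>0\}>0$. Fix a random string $\xi$ and $\beta>0$.

**The fixed-point equation.** Given a law $\eta$ on isometry classes of trees, take i.i.d. trees $\tau_i\sim\eta$, independent of $\xi$. Graft $P_i^\beta\tau_i$ by its root at $X_i\in[0,L]$ for each $i$, and root the result at $0$. Call its law $\Phi\eta$. As in [RW], a non-compact result is replaced by a point. Put
$$h_p(\eta)=\int(\operatorname{ht}\tau)^p\,\eta(d\tau),\qquad \mathcal P_p=\{\eta:h_p(\eta)<\infty\},\qquad W_p(\eta,\eta')^p=\inf\mathbb E\,d_{\rm GH}(\tau,\tau')^p,$$
where the infimum is over couplings and $d_{\rm GH}$ is the rooted Gromov–Hausdorff distance.

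**The recursive construction.** Let $\mathbb U=\bigcup_{n\ge0}\mathbb N^n$. Write $|u|$ for the length of a word, and $v\preceq u$ if $v$ is a prefix of $u$. Take i.i.d. copies $\xi_u=(L_u,(X_{ui})_i,(P_{ui})_i)$ of $\xi$, with measures $\Lambda_u$ in the weighted case. Define masses, scales and lengths by
$$M_\varnothing=1,\qquad M_{ui}=M_uP_{ui},\qquad A_u=M_u^\beta,\qquad \ell_u=A_uL_u.$$
In $\ell^1(\mathbb U)$, with unit vectors $e_u$, set
$$b_\varnothing=0,\qquad b_{ui}=b_u+A_uX_{ui}e_u,\qquad S_u=b_u+[0,\ell_u]e_u.$$
Thus the segment $S_{ui}$ is grafted on $S_u$ at $b_{ui}$. Each segment has its own coordinate direction, so the $\ell^1$ distance is the path distance.

Call a nonempty set $F\subset\mathbb U$ *ancestral* if it is closed under taking prefixes. For such $F$, put $T_F=\bigcup_{u\in F}S_u$ and $\partial F=\{ui\notin F:u\in F\}$. In the weighted case, for $F$ of bounded depth, put
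$$\mu_F=\sum_{u\in F}M_u\widetilde\Lambda_u+\sum_{u\in\partial F}M_u\delta_{b_u},$$
where $\widetilde\Lambda_u$ is the image of $\Lambda_u$ under $t\mapsto b_u+A_ute_u$. There are two growth processes in [RW].

- *Growth by generations* is $(T_n,\mu_n)=(T_F,\mu_F)$ for $F=\{u:|u|\le n\}$.
- *Bead splitting* is $(T_{F_k},\mu_{F_k})$, where $F_0=\{\varnothing\}$ and $F_{k+1}$ adds to $F_k$ one word $u\in\partial F_k$, chosen with probability proportional to $M_u$. Nothing is added if all these masses vanish. The choice uses only strings indexed by $F_k$, so each new string is a fresh copy of $\xi$.

**Theorem 1 (Rembart–Winkel).** *Let $p>0$, and assume $\mathbb EL^p<\infty$ and $m:=\mathbb E\sum_iP_i^{\beta p}<1$.*

**(a)** *There is a random compact tree $T$ with $\mathbb E(\operatorname{ht}T)^p<\infty$ such that $T_n\to T$ almost surely in the Gromov–Hausdorff topology.*

**(b)** *$\Phi$ maps $\mathcal P_p$ into itself, and the law $\eta^*$ of $T$ is its only fixed point there. For all $\eta\in\mathcal P_p$ and $n\ge1$,*
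$$W_p(\Phi^n\eta,\eta^*)^p\le m^n\big(h_p(\eta)+h_p(\eta^*)\big).$$

**(c)** *If $\xi$ is weighted, there is a random probability measure $\mu$ on $T$ such that both growth processes converge almost surely to $(T,\mu)$ in the Gromov–Hausdorff–Prokhorov topology.*

**(d)** *If $\xi$ is a string of beads, then $(T,\mu)$ is a continuum random tree. That is, almost surely $\mu$ has no atoms, is carried by the leaves, and charges the subtree above every non-leaf.*

In the numbering of the July 2016 arXiv text of [RW], parts (a) and (b) give Theorems 1.7 and 1.6, and part (c) gives Theorem 1.3. Parts (c) and (d) give Theorem 1.1 and Corollary 1.2, because $\beta p>1$ implies $m<1$ for a string of beads. In those two results the $X_i$ are distinct. Then the points $b_u$ with $u\in\partial F$ and $M_u>0$ are distinct and are exactly the atoms of $\mu_F$, so the processes above are the ones defined there. We do not need the assumptions of [RW] that $p\ge1$ and that the $P_i$ are ranked.

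## 2. Previous proofs and what is new

The original proof [RW, Section 3] has four stages.

1. $\Phi$ contracts the complete space $(\mathcal P_p,W_p)$, so Banach's theorem applies, following Aldous and Bandyopadhyay [AB].
2. The resulting moment bounds and Borel–Cantelli show that $(T_n)$ is almost surely Cauchy.
3. The measure is built in $\ell^1$ from consistent marginals and tightness.
4. Bead splitting is handled by a separate covering argument.

The simplest later route I know goes through deterministic gluing criteria. Bertoin, Curien and Riera [BCR, Section 1.2] prove compactness when the lengths form a null family and their sums along rays converge uniformly. One can check these two conditions by bounding the longest segment of each generation and summing the bounds. Sénizergues [S, Section 2] uses the condition
$$\inf_{F\text{ finite}}\ \sup_u\sum_{v\preceq u,\ v\notin F}\ell_v=0,$$
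and observes that it gives compactness by approximation with finitely many pieces. These criteria address the convergence in (a). For measures, [S] proves a further continuity theorem, using weak convergence on the completed Ulam tree. For uniqueness it again uses a contraction.

**What is new** is a proof that replaces these separate arguments by one inequality. For an explicit null family $(r_u)$, every point $x$ of the tree satisfies
$$\sum_{u\in B}x_u\le\sup_{u\in B}r_u\qquad\text{for every }B\subset\mathbb U.$$
Only one condition has to be checked, and it involves no supremum over rays and no maximum over a generation. Different choices of $B$ give the height bound, compactness, the fixed-point identity, and convergence of trees and measures in either order of growth. The approximating measures are exact projections of the limit, so they need no convergence argument of their own. Section 4, which is not needed for Theorem 1, applies the same inequality in the critical case.

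Several ingredients are borrowed. The $\ell^1$ embedding is due to Aldous [A] and is used in [RW]. Compactness of the closed convex hull of a null sequence is classical (Mazur, Grothendieck). Bounding a maximum by a sum of $p$th powers is as in [AB, Theorem 32] and [RW]. Proving uniqueness by showing that the initial condition is forgotten is standard for real-valued recursions; see [JO]. The walker in Section 3.4 is the usual size-biased line of descent.

We use two elementary facts, justified in the appendix.

**(F1)** Grafting countably many trees on a tree gives a compact space if and only if their heights are null. The grafting map that defines $\Phi$ is Borel.

**(F2)** In a metric space, the closure of an increasing union of $\mathbb R$-trees is an $\mathbb R$-tree.

## 3. Proof of Theorem 1

Define
$$S=\bigcup_{u\in\mathbb U}S_u,\qquad T=\overline S\subset\ell^1(\mathbb U).$$
By (F2), $T$ is an $\mathbb R$-tree, which we root at $0$. Let $\pi_F$ be the projection that sets all coordinates outside $F$ to zero. If $F$ is ancestral, then $\pi_FS=T_F$.

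### 3.1 The inequality

**Lemma 2.** *Suppose $\ell_u=w_ur_u$, where $(r_u)$ is null, $w_u\ge0$, and $\sum_{v\preceq u}w_v\le1$ for every $u$. Write $r(B)=\sup_{u\in B}r_u$, with $\sup\emptyset=0$. Then*
$$\sum_{u\in B}x_u\le r(B)\qquad\text{for all }x\in T,\ B\subset\mathbb U.\tag{1}$$
*Consequently $T$ is compact, $\operatorname{ht}T\le r(\mathbb U)$, and the Hausdorff distance satisfies $d_{\rm H}(T_F,T)\le r(F^c)$ for every ancestral $F$.*

*Proof.* A point $x\in S_v$ is supported on the prefixes of $v$, and $0\le x_u\le\ell_u$ for all $u$. Hence
$$\sum_{u\in B}x_u\le r(B)\sum_{u\preceq v}w_u\le r(B).$$
This passes to the closure of $S$, proving (1).

Taking $B=\mathbb U$ bounds the height. Taking $B=F^c$ gives $\|x-\pi_Fx\|\le r(F^c)$, which bounds the Hausdorff distance. Since $(r_u)$ is null, $r(F^c)$ can be made arbitrarily small with $F$ finite and ancestral, and then $T_F$ is a finite union of segments. So the closed set $T$ is totally bounded, hence compact. ∎

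Geometrically, $T$ lies in the closed simplex with vertices $0$ and $r_ue_u$, $u\in\mathbb U$.

### 3.2 Proof of (a)

Take
$$w_u=\frac1{(|u|+1)(|u|+2)},\qquad r_u=(|u|+1)(|u|+2)\,\ell_u.$$
The weights along a line of descent telescope to at most $1$. By independence, $\mathbb E\sum_{|u|=n}A_u^p=m^n$, and $L_u$ is independent of $A_u$. Therefore
$$\mathbb E\sum_{u\in\mathbb U}r_u^p=\mathbb EL^p\sum_{n\ge0}(n+1)^p(n+2)^pm^n<\infty.$$
So $(r_u)$ is almost surely null, and $\mathbb E\,r(\mathbb U)^p<\infty$. By Lemma 2, $T$ is compact, its height has a finite $p$th moment, and
$$d_{\rm H}(T_n,T)\le\sup_{|u|>n}r_u\longrightarrow0.$$

The $T_n$ are themselves compact by (F1), since $\ell_u\le r_u$. Both $T_n$ and $T$ are measurable, as almost sure Hausdorff limits of finite unions of random segments. ∎

### 3.3 Proof of (b)

*Fixed point.* Let $T^{(i)}$ be the tree built from $(\xi_{iu})_{u\in\mathbb U}$. These trees are i.i.d. copies of $T$, independent of $\xi_\varnothing$. Let $\theta_i$ be the linear isometry with $\theta_ie_u=e_{iu}$. The set
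$$G=S_\varnothing\cup\bigcup_i\big(b_i+A_i\theta_iT^{(i)}\big)$$
is the segment $[0,L_\varnothing]$ with $P_i^\beta T^{(i)}$ grafted at $X_i$ for each $i$, and $S\subset G\subset T$. By (1),
$$A_i\operatorname{ht}T^{(i)}\le\sup_{u\succeq i}r_u\longrightarrow0\qquad(i\to\infty).$$
So $G$ is compact by (F1), and hence $G=T$. This says $\Phi\eta^*=\eta^*$.

*Attraction and uniqueness.* Let $\eta\in\mathcal P_p$ and $n\ge1$. Take i.i.d. trees $\tau_u\sim\eta$ for $|u|=n$, independent of the strings. Let $G_n$ be $T_{n-1}$ with $A_u\tau_u$ grafted at $b_u$ for each such $u$, and let $H=\sup_{|u|=n}A_u\operatorname{ht}\tau_u$. Then
$$\mathbb EH^p\le\mathbb E\sum_{|u|=n}(A_u\operatorname{ht}\tau_u)^p=m^nh_p(\eta)<\infty.\tag{2}$$
In particular, $G_n$ is almost surely compact by (F1). Decomposing at the first generation shows, by induction, that $G_n$ has law $\Phi^n\eta$. For $n=1$ we have $\operatorname{ht}G_1\le L_\varnothing+H$, so $\Phi\eta\in\mathcal P_p$.

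Build $G_n^*$ and $H^*$ in the same way from $\eta^*$, using the same strings. Then $G_n^*$ has law $\eta^*$. Grafting both families on a single copy of $T_{n-1}$ shows that
$$d_{\rm GH}(G_n,G_n^*)\le\max(H,H^*).$$
With (2), this gives the stated bound. If $\Phi\eta=\eta$, letting $n\to\infty$ gives $W_p(\eta,\eta^*)=0$, so $\eta=\eta^*$. ∎

### 3.4 Proof of (c)

Given the strings, start a walker at $u_0=\varnothing$. From $u$ it moves to $ui$ with probability $P_{ui}$. With the remaining probability it stops, and picks a point $Y\in S_u$ from the normalised measure $\widetilde\Lambda_u$. If it follows an infinite path $u_0,u_1,\dots$, set $Y=\lim_nb_{u_n}\in T$. This limit exists because the $b_{u_n}$ increase coordinatewise and are bounded in norm. Let $\mu$ be the conditional law of $Y$ given the strings.

Let $F$ be ancestral and of bounded depth. The walker visits $u$ with probability $M_u$. Either it stops in $F$, and then $\pi_FY=Y$, or it leaves $F$ through a unique $u\in\partial F$, and then $\pi_FY=b_u$. Hence $\pi_FY$ has law $\mu_F$.

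By (1), $\|Y-\pi_FY\|\le r(F^c)$. This coupling bounds the Prokhorov distance between $\mu$ and $\mu_F$ by $r(F^c)$. Therefore, almost surely and simultaneously for all such $F$,
$$d_{\rm GHP}\big((T_F,\mu_F),(T,\mu)\big)\le r(F^c).\tag{3}$$
This proves convergence for growth by generations.

In bead splitting, the masses on $\partial F_k$ sum to at most $1$. So a word $u\in\partial F_k$ is chosen with conditional probability at least $M_u$ at each step, until it is chosen. By induction on $|u|$, almost surely every word with $M_u>0$ eventually belongs to $F_k$. All other words have $r_u=0$. Hence $r(F_k^c)\to0$, and (3) applies. ∎

### 3.5 Proof of (d)

Recall that a leaf is a point $x\ne0$ such that $T\setminus\{x\}$ is connected.

*The mass is on the leaves.* Since $\Lambda=0$, the walker never stops. It meets a fresh string at each step, so under the joint law of strings and walker, the positions $X_{u_1},X_{u_2},\dots$ are i.i.d. Each is positive with probability $\mathbb E\sum_iP_i\mathbf 1_{\{X_i>0\}}>0$.

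The coordinate of $Y$ at $u_n$ is $A_{u_n}X_{u_{n+1}}$, and $A_{u_n}>0$. So $Y$ almost surely has infinite support, and $Y\notin S$. Every $x\in T\setminus S$ is a leaf, because the connected set $S$ is dense in $T\setminus\{x\}$.

*There are no atoms.* Two conditionally independent walkers agree for $n$ steps with probability $(\mathbb E\sum_iP_i^2)^n$, which tends to $0$. So their endpoints almost surely have infinite supports with finite intersection, and are distinct. Thus $\mu\otimes\mu$ almost surely gives no mass to the diagonal.

*Subtrees have positive mass.* The subtree above $0$ has mass $1$. Any other non-leaf $x$ lies in $S$, so $x=b_u+A_ute_u$ for some $u$ with $A_u>0$ and some $t\in(0,L_u]$.

There is an $i$ with $P_{ui}>0$ and $X_{ui}\ge t$. Otherwise $t=L_u$ and nothing of positive length is grafted at $x$. Then $S\setminus\{x\}$ would be connected and dense in $T\setminus\{x\}$, making $x$ a leaf. Every walker that visits $ui$ ends above $x$, so the subtree above $x$ has mass at least $M_{ui}>0$. ∎

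This completes the proof of Theorem 1.

## 4. A by-product: the critical case

When $m=1$, the contraction estimate of [RW] fails, and summing the longest segments of each generation is in general too crude [AHS, Section 1]. Aïdékon, Hu and Shi [AHS, Theorem 1.3] proved that sums of lengths along rays are nevertheless bounded, under a tail condition on $L$. They assume that the associated random walk has either a well-defined nonzero mean, or zero mean and finite variance. Curien, Hu and Qian [CHQ] used their result to construct compact critical self-similar Markov trees. See [Z, SB] for other recent work on such sums.

Lemma 2 gives compactness with no condition on that mean or variance. I have not seen the result in this generality. The many-to-one formula and the barrier below are standard, and are also used in [AHS].

**Theorem 3.** *Let $0<q<p$, $\mathbb EL^p<\infty$ and $\mathbb E\sum_iP_i^{\beta q}\le1$. Assume that with positive probability some $P_i\notin\{0,1\}$. Then almost surely $T$ is compact and $T_n\to T$, and the law of $T$ is a fixed point of $\Phi$.*

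*Proof.* Put $m(s)=\mathbb E\sum_iA_i^s$ and $\varepsilon=(p-q)/(p+1)\in(0,1)$. Then $q+\varepsilon<p$ and $p(1-\varepsilon)=q+\varepsilon$. If $m(q)<1$ or $m(q+\varepsilon/2)<1$, apply Theorem 1 with that exponent. Otherwise $m(q)=1$, and strict convexity gives $m(q+\varepsilon)\in(1,\infty]$.

*A random walk estimate.* Let $\alpha_1,\alpha_2,\dots$ be i.i.d. with $\mathbb Ef(\alpha_1)=\mathbb E\sum_{i:A_i>0}A_i^qf(A_i)$. Put $R_0=1$ and $R_n=\alpha_1\cdots\alpha_n$. Independence of the generations gives, for measurable $f\ge0$,
$$\mathbb E\sum_{|u|=n,\ A_u>0}A_u^q\,f\big((A_v)_{v\preceq u}\big)=\mathbb Ef(R_0,\dots,R_n).\tag{4}$$
Fix an integer $K\ge1$, and set
$$\sigma=\inf\{n:R_n>K\},\qquad z_n=R_n^\varepsilon\mathbf 1_{\{n<\sigma\}},\qquad Z=\sum_{n\ge0}z_n.$$
We show that $Z$ has all moments. Since $\mathbb E\alpha_1^\varepsilon>1$, we can choose $c>1$ with $\delta:=\mathbb E(\alpha_1\wedge c)^\varepsilon-1>0$. Let $g_n=(R_{n\wedge\sigma}\wedge cK)^\varepsilon$. On $\{n<\sigma\}$ we have $g_n=z_n$ and $g_{n+1}\ge z_n(\alpha_{n+1}\wedge c)^\varepsilon$. On its complement $g_{n+1}=g_n$. Hence
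$$\mathbb E[g_{n+1}-g_n\mid R_0,\dots,R_n]\ge\delta z_n.$$
Summing and using $0\le g_n\le(cK)^\varepsilon$ gives, for every $k$,
$$\mathbb E\Big[\sum_{n\ge k}z_n\,\Big|\,R_0,\dots,R_k\Big]\le C:=(cK)^\varepsilon/\delta.$$
Successive conditioning (Khasminskii's argument) now yields, for every integer $j\ge1$,
$$\mathbb EZ^j\le j!\,\mathbb E\sum_{n_1\le\dots\le n_j}z_{n_1}\cdots z_{n_j}\le j!\,C^j.$$

*The simplex.* Take
$$D_u=1+\sum_{v\preceq u}A_v^\varepsilon,\qquad w_u=\frac{A_u^\varepsilon}{D_u^2},\qquad r_u=L_uA_u^{1-\varepsilon}D_u^2.$$
Then $\ell_u=w_ur_u$. Also $w_u\le(D_u-A_u^\varepsilon)^{-1}-D_u^{-1}$, so the weights along a line of descent again sum to at most $1$. By (4) and the choice of $\varepsilon$,
$$\mathbb E\sum_ur_u^p\,\mathbf 1_{\{A_v\le K\text{ for all }v\preceq u\}}\le\mathbb EL^p\cdot\mathbb E\big[Z(1+Z)^{2p}\big]<\infty.$$
The process $\sum_{|u|=n}A_u^q$ is a nonnegative martingale, so $\sup_uA_u<\infty$ almost surely. Since $K$ was arbitrary, $(r_u)$ is almost surely null. Lemma 2 gives compactness and convergence, and the fixed-point paragraph of Section 3.3 applies unchanged. ∎

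## Appendix: the two elementary facts

**(F1).** Suppose the grafted heights are null. Any sequence of points has a subsequence that either stays in one compact piece or visits distinct grafted trees. In the second case its distance to the compact base tends to $0$. Either way, a further subsequence converges. Conversely, infinitely many grafted trees of height greater than $\varepsilon$ give an infinite $\varepsilon$-separated set.

Grafting only the first $k$ trees on $[0,L]$ is Gromov–Hausdorff continuous in $L$ and $(X_i,P_i,\tau_i)_{i\le k}$. On the Borel set where $P_i^\beta\operatorname{ht}\tau_i\to0$, the full grafting map is the limit of these maps. Off that set it is constant. So it is Borel.

**(F2).** A metric space is an $\mathbb R$-tree if and only if it is connected and satisfies
$$d(x,y)+d(z,t)\le\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}$$
for all $x,y,z,t$ [E, Chapter 3]. Both properties pass to increasing unions and to closures.
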